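# Zero mode of a confined Bose–Einstein condensate beyond the unperturbed level: spectrum, depletion and specific heat

Claude

*Autonomous unpublished manuscript*

## Abstract

Nakamura, Kawaguchi, Torii and Yamanaka predicted that the zero mode of a trapped condensate enhances the depletion and the specific heat at low temperature. Their unperturbed Hamiltonian omits the coupling between the zero mode and the Bogoliubov modes. We solve the problem for the full many-body Hamiltonian in the Gross–Pitaevskii limit, for almost every value of $Na/a_{\rm osc}$. With a symmetry-breaking source of strength $J$, the excitation spectrum is that of the pendulum $I\hat P^2/2+J(1-\cos\hat Q)$, where $I=d\mu/dN$, together with the Bogoliubov modes. The *relative* error vanishes, even for levels of order $1/N$. This determines the specific heat and the depletion uniformly down to zero temperature. When the source is fixed self-consistently, both follow universal curves. At zero temperature the gap is then $IN^{2/3}$ and the depletion is $N^{-2/3}/2$.

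## 1. Introduction

A trapped Bose–Einstein condensate has a discrete spectrum, so the Nambu–Goldstone zero mode of its broken phase symmetry is a separate degree of freedom. In the bilinear theory this mode is a free particle with Hamiltonian $I\hat P^2/2$, and its phase fluctuation diverges [1]. The interacting zero mode formulation (IZMF) removes the divergence by keeping the self-interaction of the mode [2]. Nakamura, Kawaguchi, Torii and Yamanaka extended the IZMF to finite temperature and found an enhanced depletion and a plateau in the specific heat [3]. Their results concern the unperturbed level, and they left the effect of the remaining interaction open.

The expected form of the answer has a long history. A finite system with a broken symmetry should have a tower of rotor states [4]. A weak source should turn the rotor into a pendulum, as in a Josephson junction [5] or in finite-volume chiral theory [6]. Rigorous results on the tower include upper bounds for lattice systems [7] and the level spacing for one particle in a Mexican hat potential [8].

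For Bose gases with mean-field interaction, the energy needed to remove one atom has been expanded in $1/N$ [9,10]. The Gibbs state of the homogeneous mean-field gas, and its response to a source of order $N$, are known at temperatures comparable to the critical one [11].

Dilute trapped gases belong instead to the Gross–Pitaevskii (GP) regime. There the Bogoliubov spectrum at fixed particle number has been established, with errors that are small negative powers of $N$ [12,13]. These errors are too large to resolve the zero mode, whose level spacing is of order $1/N$ without a source. Even the third-order energy formula on the torus has a remainder of that order [14], and Ref. [10] lists the binding energy in the GP regime as open.

In this paper we derive the zero mode Hamiltonian from the full Hamiltonian in the GP regime. The main step is a continuation to complex particle number. Energy bounds at neighbouring particle numbers make this continuation uniformly analytic. Cauchy's estimates then turn the $o(1)$ accuracy of Ref. [12] into $o(1/N)$ accuracy for the second difference of the energy.

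Section 2 states the model and the results. Section 3 derives the spectrum. Section 4 treats the specific heat and the depletion and compares them with the IZMF. Section 5 is a summary.

## 2. Formulation for the full Hamiltonian

We set $\hbar=k_B=2m=1$ and $\omega=2$, so that $a_{\rm osc}=1$. The Hamiltonian is

$$\hat H=\int\hat\psi^\dagger h\hat\psi+\frac12\iint V_a(x-y)\,\hat\psi^\dagger(x)\hat\psi^\dagger(y)\hat\psi(y)\hat\psi(x),\qquad h=-\nabla^2+x^2. \tag{1}$$

Here $V_a(x)=a^{-2}V(x/a)$, where $V\ge0$ is bounded, radial, compactly supported and has scattering length one. The GP limit is $N\to\infty$ with $\kappa=Na$ fixed. We write $H_n$ for the restriction of $\hat H$ to $n$ atoms and $E_n$ for its lowest eigenvalue.

The GP energy of $n$ atoms is $\mathcal E(na)/a$, where

$$\mathcal E(t)=\min_{\|u\|^2=t}\int\left(|\nabla u|^2+x^2|u|^2+4\pi|u|^4\right).$$

The minimizer $u_t>0$ is unique and bounded [15]. The linearized operator $L=h+24\pi u_t^2-\mathcal E'(t)$ is strictly positive. By the implicit function theorem, $\mathcal E$ is smooth and $\mathcal E''=1/(2\langle u_t,L^{-1}u_t\rangle)>0$. We put

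$$\phi=u_\kappa/\sqrt\kappa,\qquad \mu_0=\mathcal E'(\kappa),\qquad I=a\,\mathcal E''(\kappa).$$

Thus $I=d\mu_0/dN$ is of order $1/N$. Let $\hat a_0$ annihilate an atom in $\phi$, let $\hat N$ be the total number, and let $\hat N_+=\hat N-\hat a_0^\dagger\hat a_0$.

We study the Gibbs state, at temperature $T=1/\beta$, of

$$K=\hat H-\mu\hat N-\frac{J}{2\sqrt N}(\hat a_0+\hat a_0^\dagger),\qquad \mu=\frac{E_{N+1}-E_{N-1}}2. \tag{2}$$

This state minimizes the grand potential of $\hat H-\mu\hat N$ among all states with the same $\langle\hat a_0\rangle$. Up to a constant, the source is the counter term $-\delta\mu\hat P$ of Ref. [3], with order parameter $\sqrt N\phi$ and $J=2N\delta\mu$. The condition that fixes $\delta\mu$ there becomes $\langle\hat a_0\rangle=\sqrt N$.

The specific heat is taken at fixed $\mu$ and $J$, and $N_0$ is the squared norm of the order parameter:

$$\mathcal C=\beta^2(\langle K^2\rangle-\langle K\rangle^2),\qquad N_0=\int|\langle\hat\psi(x)\rangle|^2 .$$

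We compare $K$ with

$$H_{\rm eff}=H_{\rm z}+H_{\rm ex},\qquad H_{\rm z}=\frac I2\hat P^2+J(1-\cos\hat Q),\qquad H_{\rm ex}=\sum_l\omega_l\hat b_l^\dagger\hat b_l. \tag{3}$$

Here $\hat Q$ is an angle, $\hat P$ is its integer-valued momentum, and the $\omega_l>0$ are the Bogoliubov–de Gennes frequencies of $u_\kappa$. We write $\mathcal C_{\rm z}$ and $\mathcal C_{\rm ex}$ for the specific heats of the two parts, and $\Omega=\sqrt{IJ}$.

Eigenvalues $\lambda_0\le\lambda_1\le\cdots$ are counted with multiplicity. We abbreviate $\Lambda_k=\lambda_k(H_{\rm eff})$ and $\varepsilon_j=\lambda_j(H_{\rm ex})$. The constants $c,C>0$ do not depend on $N$, $J$ or $T$, and $\asymp$ means that a ratio lies between two such constants.

The following theorems hold for Lebesgue-almost every $\kappa>0$. The constants $J_0$ and $T_0$ are arbitrary. Errors refer to $N\to\infty$ and are uniform in $0\le J\le J_0\sqrt N$ and $0<T\le T_0$.

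**Theorem 1 (spectrum).** For every fixed $\Lambda$, uniformly over all $k$ with $\Lambda_k\le\Lambda$,

$$\lambda_k(K)-\lambda_0(K)=(\Lambda_k-\Lambda_0)(1+o(1)).$$

**Theorem 2 (specific heat and depletion).** We have $\mathcal C=\mathcal C_{\rm z}+\mathcal C_{\rm ex}+o(1)$ and $\langle\hat N_+\rangle\le C$. If $J/(I+T)\to\infty$, then

$$\mathcal C_{\rm z}=\frac{(\beta\Omega/2)^2}{\sinh^2(\beta\Omega/2)}+o(1),\qquad 1-\frac{N_0}{\langle\hat N\rangle}=\frac I{2\Omega}\coth\frac{\beta\Omega}2\,(1+o(1)). \tag{4}$$

**Theorem 3 (self-consistent source).** The equation $\langle\hat a_0\rangle=\sqrt N$ has a solution $J$. Put $\tau=T/(IN^{2/3})$, and let $x\ge1$ be the unique root of $x^3=\coth(x/2\tau)$. Every solution satisfies

$$\Omega=IN^{2/3}x\,(1+o(1)),\qquad 1-\frac{N_0}{\langle\hat N\rangle}=\frac{x^2}{2N^{2/3}}(1+o(1)),$$

$$\mathcal C=\mathcal C_{\rm ex}+\frac{(x/2\tau)^2}{\sinh^2(x/2\tau)}+o(1).$$

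The proofs use three results of Brennecke, Schlein and Schraven on

$$G_n(w)=\sum_i(-\nabla_i^2+wx_i^2)+\sum_{i<j}n^2V(n(x_i-x_j)).$$

Let $e(w)$ be its GP energy per particle, and let $\hat N_+^w$ count the atoms outside its GP minimizer. For each fixed $w>0$ and large $n$, the following hold.

* **(K1)** For each $j$, $\lambda_j(G_n(w))-ne(w)$ converges to a constant independent of $j$ plus the $j$-th eigenvalue of the corresponding $H_{\rm ex}$ [12, Theorem 1.1].
* **(K2)** $G_n(w)-ne(w)\ge c\hat N_+^w-C$ [16, Theorem 1.1].
* **(K3)** $G_n(w)-ne(w)\ge\frac12W_n^\dagger\,d\Gamma(-\nabla^2+wx^2)W_n-C(\hat N_+^w+1)$, for an isometry $W_n$ into Fock space. Here $d\Gamma$ is second quantization.

Statement (K3) follows from Proposition 2.4 and Lemma 2.3 of Ref. [16], with the cutoff there small and fixed. The error and the cubic term of that proposition are bounded by half the kinetic and interaction energy plus a multiple of the excitation number plus a constant. For the cubic term this is the Schwarz inequality. A harmonic trap meets the hypotheses of both papers; the Hilbert–Schmidt condition in Ref. [12] follows from heat-kernel domination.

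Combining (K2) and (K3) gives, for every $\beta>0$,

$$\limsup_{n\to\infty}{\rm Tr}\,e^{-\beta(G_n(w)-ne(w))}<\infty. \tag{5}$$

## 3. Zero mode operators and excitation spectrum

### 3.1. Estimation at fixed particle number

Put $t=na$, $s=(n-N)/\sqrt N$, and

$$D_n=H_n-\mathcal E(\kappa)/a-\mu_0(n-N)+c_0,\qquad D=\bigoplus_nD_n,$$

where $c_0$ is a sufficiently large constant.

**Lemma 1.** For almost every $\kappa$ there is a constant $c_1$ such that, for fixed $j$, $S$ and $\beta$,

$$\lambda_j(D_n)=\tfrac12NIs^2+c_1+\varepsilon_j+o(1)\quad\text{uniformly in }|s|\le S, \tag{6}$$

$$D_n\ge1+c\left(\hat N_++\min\{s^2,|n-N|\}\right)\quad\text{for all }n, \tag{7}$$

$${\rm Tr}\,e^{-\beta D}\le C_\beta\sqrt N. \tag{8}$$

*Proof.* A dilation maps $H_n$ to $t^{-2}G_n(t^4)$, and $e(t^4)=t\mathcal E(t)$. We therefore need (K1) with $w=t^4$ varying near $w_0=\kappa^4$.

Put $g_n(w)=\sum_{i\le j}[\lambda_i(G_n(w))-ne(w)]$, and let $g$ be its pointwise limit. The operator $G_n(w)$ is affine in $w$, so the sum of its lowest eigenvalues is concave. Hence $g_n(w)-Cnw^2$ is locally concave.

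By the theorems of Egorov and Lebesgue, almost every $w_0$ is a density point of a compact set $Z$ on which $g_n\to g$ uniformly. In particular, $g|_Z$ is continuous. Fix $\gamma>0$ and put $d=\gamma|w-w_0|$. For $w$ close to $w_0$, the set $Z$ contains points

$$w_1\in[w-2d,w-d],\qquad w_2\in[w+d,w+2d],\qquad w_3\in[w+3d,w+4d].$$

Interpolation between $w_1$ and $w_2$ bounds $g_n(w)$ from below. Extrapolation from $w_2$ and $w_3$ bounds it from above. Both bounds equal $g(w_0)+o(1)+O(nd^2)$. Since $\gamma$ is arbitrary,

$$g_n(w)=g(w_0)+o\left(1+n(w-w_0)^2\right)\qquad(n\to\infty,\ w\to w_0). \tag{9}$$

We discard the null sets for all $j$. Since $n(w-w_0)^2\asymp s^2$, Eq. (9) and Taylor's formula for $\mathcal E$ give (6). For $|t-\kappa|\le t_0$ with $t_0$ small, they also give

$$D_n-c_0\ge cs^2-C. \tag{10}$$

In this range, write $G_n(w)=\frac12G_n(w_0)+\frac12G_n(2w-w_0)$ and apply (9) to the second term. This gives

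$$D_n-c_0\ge c\,\Gamma_n-C(1+s^2), \tag{11}$$

where $\Gamma_n$ is the dilated copy of $G_n(w_0)-ne(w_0)$.

The condensate orbital of $\Gamma_n$ is $(\kappa/t)^{3/2}\phi(\kappa x/t)$, which is within $C|t-\kappa|$ of $\phi$ in norm. So (K2) implies $\Gamma_n\ge c\hat N_+-C(1+s^2)$. Adding a small multiple of (11) to (10) proves (7) in this range. By (5), it also gives ${\rm Tr}\,e^{-\beta D_n}\le C_\beta e^{-c\beta s^2}$.

For $|t-\kappa|>t_0$ we have $D_n\ge c(N+n)$, by the following three cases.

* For small $t$, use $H_n\ge0$ and $\kappa\mathcal E'(\kappa)>\mathcal E(\kappa)$.
* For $t$ in a compact subset of $(0,\infty)$, the concave functions $\lambda_0(G_n(w))/n$ converge uniformly. The bound follows from strict convexity of $\mathcal E$.
* For large $t$, use $\mathcal E(t)/t\to\infty$ and the fact that $E_n/n$ is nondecreasing. The latter follows from $V\ge0$ by averaging over subsets of atoms.

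In this outer range $d\Gamma(h)\le H_n\le CD_n$, so $D_n\ge c(N+d\Gamma(h))$. Summing over both ranges proves (8). ∎

This is the only place where values of $\kappa$ are excluded.

### 3.2. Interpretation of the zero mode operators

Let $\mathcal F_+$ be the Fock space over the orthogonal complement of $\phi$. As in Ref. [17], an $n$-atom state is determined by its excitation vector in $\mathcal F_+$. The physical Fock space is thus the subspace $\hat N\ge\hat N_+$ of $\ell^2(\mathbb Z)\otimes\mathcal F_+$, where the first factor records $n$.

Let $e^{-i\hat Q}$ lower $n$ by one and leave the excitation vector unchanged. For $\Theta=1-\cos\hat Q$ we have

$$\langle\Psi,\Theta\Psi\rangle=\tfrac12\sum_n\|\Psi_{n+1}-\Psi_n\|^2. \tag{12}$$

On physical states the following representation is exact:

$$\hat a_0=\sqrt N\,e^{-i\hat Q}(1+r),\qquad 1+r=\sqrt{(\hat N-\hat N_+)/N}.$$

With $q=(\hat N-N-\hat N_+)/N$, we have $r=q/2-r^2/2$. Moreover, $r^2\le\min\{q^2,|q|\}\le CD/N$ by (7). Apply the Schwarz inequality to $(e^{-i\hat Q}-1)r$. For every $0<\gamma<1$ this gives

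$$\frac{\hat a_0+\hat a_0^\dagger}{2\sqrt N}=1-\Theta+\frac{\hat N-N}{2N}+R,\qquad \pm R\le\gamma\Theta+\frac{C}{\gamma N}D. \tag{13}$$

### 3.3. Dependence on the particle number

**Lemma 2.** Fix $S$, and fix $j$ with $\varepsilon_j<\varepsilon_{j+1}$. Let $\Pi_n$ be the projection in $\mathcal F_+$ onto the lowest $j+1$ eigenvectors of $H_n$. Uniformly in $|s|\le S$,

$$E_{n+1}-2E_n+E_{n-1}=I(1+o(1)),\qquad \|\Pi_{n+1}-\Pi_n\|\le CN^{-1/2}. \tag{14}$$

Furthermore, $\mu=\mu_0+o(N^{-1/2})$.

*Proof. Step 1: factorization.* We have $\hat H=A^\dagger A$, where

$$A=\left(h^{1/2}\hat\psi(x),\ \sqrt{V_a(x-y)/2}\;\hat\psi(x)\hat\psi(y)\right).$$

Insert $\hat\psi=\phi\hat a_0+\hat\psi_+$. Then $H_n=A(n)^\dagger A(n)$, with $A(\zeta)=A_0+A_1(\zeta)+A_2(\zeta)$. The part $A_0$ contains only $\hat\psi_+$ and does not depend on $\zeta$. The others are

$$A_1(\zeta)=\left(h^{1/2}\phi,\ \sqrt{V_a/2}\,[\phi(x)\hat\psi_+(y)+\phi(y)\hat\psi_+(x)]\right)\sqrt{\zeta-\hat N_+},$$

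$$A_2(\zeta)=\left(0,\ \sqrt{V_a/2}\,\phi(x)\phi(y)\right)\sqrt{\zeta-\hat N_+}\sqrt{\zeta-\hat N_+-1}.$$

Since $\|V_a\|_1\le C/N$ and $\phi$ is bounded, $\|A_1(n)\|$ and $\|A_2(n)\|$ are at most $C\sqrt N$ for $n\le2N$. On the subspace $\hat N_+\le N/2$, both operators are analytic in $|\zeta-N|\le N/4$ and obey the same bound. For bounded $s$ we also have

$$\|A(n)\Phi\|^2\le CN\langle\Phi,D_n\Phi\rangle. \tag{15}$$

*Step 2: truncation.* Let $\tilde D_n$ be the restriction of the form $D_n$ to $\hat N_+\le N/2$. We localize in $\hat N_+$, as in Ref. [17]. Choose smooth functions $\chi_1,\chi_2$ of $\hat N_+/N$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ below $1/4$ and $\chi_1=0$ above $1/2$.

The product $A_p^\dagger A_q$ changes $\hat N_+$ by $q-p$. The localization error is therefore a sum over $p<q$ of terms $2\,{\rm Re}\langle A_p\Phi,A_q\theta_{pq}(\hat N_+)\Phi\rangle$. Here $|\theta_{pq}|\le CN^{-2}$, and $\theta_{pq}$ vanishes for $\hat N_+<N/5$. By (15) and (7),

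$$\|A_p\Phi\|\le C\sqrt N\,\langle D_n\rangle^{1/2},\qquad \|A_q\theta_{pq}\Phi\|\le CN^{-2}\langle D_n\rangle^{1/2}.$$

Hence

$$(1+CN^{-3/2})D_n\ge\chi_1\tilde D_n\chi_1+cN\chi_2^2.$$

The min–max principle gives, for each fixed $i$,

$$0\le\lambda_i(\tilde D_n)-\lambda_i(D_n)\le CN^{-3/2}. \tag{16}$$

Let $\tilde\Pi_n$ be the truncated counterpart of $\Pi_n$. The gap above the $j$-th level gives ${\rm Tr}\,D_n(\tilde\Pi_n-\Pi_n)\ge c\|\tilde\Pi_n-\Pi_n\|^2$. Thus $\|\tilde\Pi_n-\Pi_n\|\le CN^{-3/4}$.

*Step 3: analyticity.* Fix $n$ with $|s|\le S$. Continue $\tilde D_n$ to the particle number $\zeta=n+z\sqrt N$, using the form $A(\bar\zeta)^\dagger A(\zeta)$, and call the result $\tilde D(z)$. For $|z|\le2$, Cauchy's estimates give

$$A(\zeta)=A(n)+zB+B'(z),\qquad \|B\|\le C,\quad\|B'(z)\|\le C|z|^2N^{-1/2}.$$

Together with (15), this yields

$$\tilde D(z)=\tilde D_n+zX+X'(z),\qquad \|\tilde D_n^{-1/2}X'(z)\tilde D_n^{-1/2}\|\le C|z|^2,$$

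with a symmetric form $X$.

A direct estimate of $X$ would lose a factor $\sqrt N$. However, the two points $z=\pm\lceil\sqrt N\rceil/\sqrt N$ correspond to integer particle numbers, so $\tilde D(z)\ge0$ there by (7). These two inequalities give $\pm X\le C\tilde D_n$. Therefore

$$\|\tilde D_n^{-1/2}(\tilde D(z)-\tilde D_n)\tilde D_n^{-1/2}\|\le C|z|.$$

Take a contour that crosses the real axis at $0$ and in the middle of the gap above the $j$-th level. By (6) and (16), the resolvent expansion around $\tilde D_n$ converges on this contour for $|z|<z_0$, with $z_0$ independent of $N$. The Riesz projection is thus analytic and uniformly bounded. At integer particle numbers it equals the truncated spectral projection. One atom corresponds to a step $N^{-1/2}$ in $z$, so the second part of (14) follows.

For $j=0$, the enclosed eigenvalue is also analytic and uniformly bounded. By (6) and (16), it equals $\frac12NI(s+z)^2+c_1+o(1)$ on the grid $z\in N^{-1/2}\mathbb Z$. Every subsequential limit of the difference is an analytic function that vanishes on a real interval. By Montel's theorem, the difference and its derivatives tend to zero uniformly on $|z|\le z_0/2$.

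Take first and second differences with step $N^{-1/2}$. The truncation error (16) is $o(1/N)$, so we obtain the remaining claims. ∎

### 3.4. Estimation of the pendulum levels

Write $\Lambda^{\rm z}_\nu=\lambda_\nu(H_{\rm z})$, so that $\Lambda_0=\Lambda_0^{\rm z}$.

**Lemma 3.** Uniformly in $I>0$ and $J\ge0$,

$$c\min\{J,\Omega\}\le\Lambda_0\le C(I+\Omega),\qquad \Lambda^{\rm z}_\nu-\Lambda_0\asymp I\nu^2+\Omega\nu\quad(\nu\ge1). \tag{17}$$

If $J/I\to\infty$ and $\Omega(\nu+1)=o(J)$, then $\Lambda^{\rm z}_\nu=\Omega(\nu+\frac12)(1+o(1))$.

*Proof.* Dirichlet–Neumann bracketing on $|Q|\le\ell\le\pi$ gives

$$\min\left\{\frac{I\pi^2\nu^2}{8\ell^2},\ J(1-\cos\ell)\right\}\le\Lambda^{\rm z}_\nu\le\frac{I\pi^2(\nu+1)^2}{8\ell^2}+\frac{J\ell^2}2.$$

Also $\Lambda^{\rm z}_\nu\ge I\nu^2/8$. Choose $\ell^4=\min\{I(\nu+1)^2/J,\pi^4\}$. This gives the upper bound on $\Lambda_0$, and $\Lambda_\nu^{\rm z}\asymp I\nu^2+\Omega\nu$ for $\nu\ge1$.

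For the lower bound on $\Lambda_0$, we may assume $\langle\Theta\rangle\le1/2$. The uncertainty relation for $\hat P$ and $\sin\hat Q$ then gives $\langle\hat P^2\rangle\ge1/(32\langle\Theta\rangle)$. Hence $\Lambda_0\ge\Omega/4$.

For the harmonic limit, localize smoothly to $|Q|\le\ell$, with $\ell$ small and fixed. The localization error is $O(I)=o(\Omega)$. The potential is $\frac12JQ^2(1+O(\ell^2))$ inside the cutoff and at least $c_\ell J$ where the cutoff differs from one. Cutting off an oscillator state of energy at most $\Omega(\nu+1)$ loses a fraction $O(\Omega(\nu+1)/J)$ of its squared norm. The min–max principle, followed by $\ell\to0$, proves the last claim.

Finally, $(\Lambda_1^{\rm z}-\Lambda_0)/(I+\Omega)$ is continuous in $J/I$. It is positive because the ground state is simple, and it tends to $1$ at infinity. It is therefore bounded below, which completes (17). ∎

### 3.5. Whole energy spectrum

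To obtain expectation values later, we include two perturbations:

$$K'=K+\sigma J\Theta-\delta\hat N,\qquad |\sigma|\le\tfrac12,\quad|\delta|\le CN^{-1/2}.$$

We assume that either $\delta=0$ or $J/I\to\infty$. Put $J'=(1+\sigma)J$. In this subsection, $H_{\rm eff}$ and $\Lambda_k$ are defined with $J'$ in place of $J$.

Let $\mu'=\mu+J/2N+\delta$, and let $n_*$ minimize $v_n=E_n-\mu'n$. Define

$$U=\hat H-\mu'\hat N-v_{n_*}\ge0,\qquad K_*=v_{n_*}-J/2.$$

Since $|\mu'-\mu_0|\le CN^{-1/2}$, Lemma 1 gives $D/2-C\le U\le2D+C$ and $|n_*-N|\le C\sqrt N$. By (13), for small fixed $\gamma$ and large $N$,

$$\pm\left[K'-K_*-(U+J'\Theta)\right]\le2\gamma(U+J'\Theta)+C_\gamma J/N. \tag{18}$$

Put $p=n-n_*$ and $b=(v_{n_*+1}-v_{n_*-1})/2$. Summing (14) twice gives, for bounded $s$,

$$v_n-v_{n_*}=bp+\tfrac12Ip^2(1+o(1)),\qquad |b|\le I. \tag{19}$$

For $\delta=0$, the symmetric difference of $v$ at $N$ equals $-J/2N$ by (2). Hence

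$$n_*-N=\frac{J}{2NI}(1+o(1))+O(1). \tag{20}$$

If in addition $J/N\le I/2$, then $n_*=N$ and $|b|=J/2N$. So $b^2\le2IJ/N$ whenever $\delta=0$.

Define $\eta=J/N$ if $\delta=0$, and $\eta=J/N+I$ otherwise. In both cases $|bp|\le\gamma Ip^2+C_\gamma\eta$. By (17) and $J\le J_0\sqrt N$, we have $\eta\le o(1)\Lambda_0$.

Fix $\Lambda$. Choose $j$ with $\varepsilon_{j+1}>\max\{\varepsilon_j,\Lambda+2\}$, and choose $S$ large. By (6), the lowest $j+1$ levels of $H_n-E_n$ form clusters around the distinct values of $\varepsilon_i$. By Lemma 2, each cluster projection changes by $O(N^{-1/2})$ when $n$ changes by one.

Choose an orthonormal frame in each cluster recursively, by projecting the previous frame and taking the isometric factor of the polar decomposition. This gives isometries $Y_n:\mathbb C^{j+1}\to\mathcal F_+$ with range projection $\Pi_n$ and $\|Y_{n+1}-Y_n\|\le CN^{-1/2}$.

The operator $Y_n^\dagger(H_n-E_n)Y_n$ vanishes exactly on the ground level. It lies between $(1\pm o(1))H_{\rm ex}$, where $H_{\rm ex}$ is restricted to its lowest $j+1$ levels. With (19), we obtain

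$$\pm\left[Y_n^\dagger UY_n-\left(\tfrac12Ip^2+H_{\rm ex}\right)\right]\le3\gamma\left(\tfrac12Ip^2+H_{\rm ex}\right)+C_\gamma\eta. \tag{21}$$

Let $0\le\chi\le1$ be smooth, equal to $1$ for $|s|\le S/2$ and to $0$ for $|s|\ge S$. Define a contraction $F$ by $(F\Psi)_p=\chi(s)Y_n^\dagger\Psi_n$. Its coefficients change by $O(N^{-1/2})$ per step. By (12),

$$F^\dagger\Theta F\le(1+\gamma)\Theta+C_\gamma/N,\qquad F\Theta F^\dagger\le(1+\gamma)\Theta+C_\gamma/N. \tag{22}$$

The operator $F^\dagger F=\bigoplus\chi^2\Pi_n$ commutes with $U$. For large $S$, we have $U\ge\Lambda+1$ on the range of $1-F^\dagger F$. Equations (18), (21) and (22) now give

$$K'-K_*\ge(1-C\gamma)\left[F^\dagger H_{\rm eff}F+(\Lambda+1)(1-F^\dagger F)\right]-C_\gamma\eta,$$

$$F(K'-K_*)F^\dagger\le(1+C\gamma)H_{\rm eff}+C_\gamma\eta.$$

The first inequality and the min–max principle imply, for all $k$,

$$\lambda_k(K')-K_*\ge(1-C\gamma)\min\{\Lambda_k,\Lambda+1\}-C_\gamma\eta. \tag{23}$$

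For the upper bound we use trial states $F^\dagger f$, with $f$ in the span of the lowest $k+1$ eigenvectors of $H_{\rm eff}$. Since $FF^\dagger=\chi^2\ge1-CS^{-2}H_{\rm eff}$, their squared norm is at least $(1-C\Lambda/S^2)\|f\|^2$. Choose $S$ so that $C\Lambda/S^2\le\gamma$. Let $N\to\infty$ and then $\gamma\to0$. We conclude that

$$\lambda_k(K')=K_*+\Lambda_k(1+o(1))\quad\text{uniformly for }\Lambda_k\le\Lambda. \tag{24}$$

By (17), $\Lambda_k\le C(\Lambda_k-\Lambda_0)$ for $k\ge1$. Setting $\sigma=\delta=0$ in (24) proves Theorem 1. ∎

## 4. Thermodynamical quantities and depletion of the condensate

### 4.1. Partition function and specific heat

We keep the parameters $\sigma$ and $\delta$. Let $Z_{\rm z}$, $Z_{\rm ex}$ and $Z_{\rm eff}=Z_{\rm z}Z_{\rm ex}$ be the partition functions of (3), with ground energies subtracted. For $\beta$ bounded below, $Z_{\rm ex}\asymp1$. By (17),

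$$Z_{\rm z}(\beta)\asymp1+\left(\sqrt{\beta I}+\beta\Omega\right)^{-1}. \tag{25}$$

We first bound the full partition function at a fixed $\beta_1>0$. By (18), $K'-K_*\ge\frac12(U+J'\Theta)-1$. Extend $U$ to the unphysical part of $\ell^2(\mathbb Z)\otimes\mathcal F_+$ by an operator that commutes with $\hat N$ and contributes at most $1$ to ${\rm Tr}\,e^{-\beta_1U/2}$. Enlarging the space only increases the trace. The Golden–Thompson inequality and (8) then give

$${\rm Tr}\,e^{-\beta_1(K'-K_*)}\le C\sqrt N\int_{-\pi}^{\pi}e^{-\beta_1J'(1-\cos Q)/2}\,dQ\le C\sqrt{\frac N{1+J}}\le CZ_{\rm z}(\beta_1). \tag{26}$$

Put $x_k=\beta[\lambda_k(K')-\lambda_0(K')]$ and $y_k=\beta(\Lambda_k-\Lambda_0)$. We claim that, uniformly in $T\le T_0$,

$$\sum_kx_k^me^{-x_k}=\sum_ky_k^me^{-y_k}+o(Z_{\rm eff}),\qquad m=0,1,2. \tag{27}$$

For $\Lambda_k\le\Lambda$, Eq. (24) gives $x_k=y_k(1+o(1))$. These terms differ in total by $o(1)\sum e^{-y_k/2}$, which is $o(Z_{\rm eff})$ by (25).

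For $\Lambda_k>\Lambda$, Eq. (23) gives $x_k\ge\beta\Lambda/2$. Apply (26) with $\beta_1=1/(4T_0)$. The remaining terms on the left are at most

$$Ce^{-\beta\Lambda/8}\sum_ke^{-x_k/4}\le Ce^{-\beta\Lambda/8}Z_{\rm z}(\beta_1)\le C\beta e^{-\beta\Lambda/8}Z_{\rm eff}(\beta).$$

The same bound holds on the right. Letting $\Lambda\to\infty$ proves (27).

By (25), the sums on the right of (27) are $O(Z_{\rm eff})$. The specific heat is the variance of $x_k$, so $\mathcal C=\mathcal C_{\rm z}+\mathcal C_{\rm ex}+o(1)$. The case $m=1$ gives $\langle K\rangle-K_*\le C$. Hence $\langle D\rangle\le C$, and in particular $\langle\hat N_+\rangle\le C$.

Now assume $J/(I+T)\to\infty$. For fixed $M$, Lemma 3 replaces the levels with $\nu\le M(1+T/\Omega)$ by oscillator levels, with relative error $o(1)$. By (17), the remaining levels contribute $O(e^{-cM})Z_{\rm z}$ to the sums in (27). This proves the first formula in (4). It also gives the grand potential

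$$-T\ln{\rm Tr}\,e^{-\beta K'}=K_*(\delta)+f(\sigma)-T\ln Z_{\rm ex}+o(\Omega+T), \tag{28}$$

where

$$f(\sigma)=T\ln\left[2\sinh\left(\tfrac12\beta\Omega\sqrt{1+\sigma}\right)\right].$$

### 4.2. Depletion of the condensate

We remain in the regime $J/(I+T)\to\infty$. The left side of (28) is concave in $\sigma$ and in $\delta$, so difference quotients bound its derivatives from both sides.

We have $f'(0)=\frac\Omega4\coth(\beta\Omega/2)\asymp\Omega+T$ and $|f''|\le C(\Omega+T)$. Take $\sigma=\pm\gamma$, let $N\to\infty$, and then let $\gamma\to0$. This gives

$$\langle\Theta\rangle=y(1+o(1)),\qquad y=\frac I{4\Omega}\coth\frac{\beta\Omega}2\asymp\frac{\Omega+T}J. \tag{29}$$

Here $y\to0$ and $Ny\ge cN^{1/4}$.

By (19), $K_*(\delta)-K_*(0)=-\delta n_*+O(\delta^2/I+I)$, where $n_*$ refers to $\delta=0$. Take $\delta=\pm\gamma\sqrt{I(\Omega+T)}$ and argue in the same way. Since $I=o(\Omega)$, we obtain $\langle\hat N\rangle=n_*+o(\sqrt{N(\Omega+T)})$. With (20),

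$$d:=\frac{\langle\hat N\rangle-N}N=\frac J{2N^2I}(1+o(1))+o\left(\sqrt{\frac{\Omega+T}N}\right). \tag{30}$$

In particular, $d^2=O(1/N)=o(y)$.

The operator $K$ commutes with complex conjugation, so $\langle\hat a_0\rangle$ is real. By (13), $\langle D\rangle\le C$ and $Ny\to\infty$, we have $\langle R\rangle=o(y)$. Therefore

$$\langle\hat a_0\rangle/\sqrt N=1+d/2-y(1+o(1)). \tag{31}$$

Finally, $0\le N_0-\langle\hat a_0\rangle^2\le\langle\hat N_+\rangle\le C$. Squaring (31) and dividing by $1+d$ gives $1-N_0/\langle\hat N\rangle=2y(1+o(1))$. This completes the proof of Theorem 2. ∎

### 4.3. Self-consistent source

The equation $J/(4N^2I)=y$ is equivalent to

$$\Omega^3=N^2I^3\coth(\beta\Omega/2).$$

Its unique solution is $\bar J=IN^{4/3}x^2$, with $x$ as in Theorem 3. Since $x\asymp1+\tau^{1/4}$, we have $\bar J\asymp N^{1/3}+\sqrt{NT}$. Thus $\bar J=O(\sqrt N)$ and $\bar J/(I+T)\to\infty$, so Section 4.2 applies.

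By (29), $\bar J^2\asymp N(\Omega+T)$. For $J\asymp\bar J$, the last term in (30) is therefore negligible, and

$$\frac{\langle\hat a_0\rangle}{\sqrt N}-1=\frac J{4N^2I}(1+o(1))-y(1+o(1)).$$

The function $y$ decreases with $J$. For any fixed small $\gamma>0$ and large $N$, the right side is negative at $(1-\gamma)\bar J$ and positive at $(1+\gamma)\bar J$.

Moreover, $\langle\hat a_0\rangle$ is continuous and nondecreasing in $J$, because the grand potential is smooth and concave in $J$. So a solution exists, and every solution satisfies $J/\bar J\to1$. Substitution into (4) proves Theorem 3. ∎

### 4.4. Comparison with the IZMF

The two enhancements predicted in Ref. [3] survive the full interaction. With the self-consistent source, the depletion is $\frac12N^{-2/3}$ for $\tau\ll1$, independently of the coupling. For $\tau\gg1$ it is $N^{-1}\sqrt{T/2I}$. Both values exceed the Bogoliubov order $1/N$. Since $\langle\hat N_+\rangle$ stays bounded, the enhancement comes from phase fluctuations and does not remove atoms from the condensate orbital.

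The specific heat has a plateau of height $1$ for $IN^{2/3}\ll T\ll1$. Without a source, $H_{\rm z}$ is a free rotor, and the plateau has height $1/2$ for $I\ll T\ll1$.

The level structure differs from the estimates of Ref. [3]. Those estimates use a quartic oscillator and give levels proportional to $(2\nu+1)^{4/3}$. Here the self-consistent zero mode levels are asymptotically equidistant. With the Thomas–Fermi value of $I$ used in Ref. [3], our zero-temperature gap is

$$IN^{2/3}=\frac{15^{2/5}}5\,\omega\left(\frac a{a_{\rm osc}}\right)^{2/5}N^{1/15}.$$

The exponents agree with their variational estimate, but the coefficient is $0.59$ instead of $0.92$.

A formal calculation, which is not used in the proofs, locates the difference. We use the operators and coefficients of Ref. [3]. At $Q\sim N^{-1/3}$ and $P\sim N^{1/3}$, the leading terms of their zero mode Hamiltonian are

$$-\delta\mu\hat P+\tfrac12I\hat P^2+2B\hat Q\hat P\hat Q+\tfrac12A\hat Q^4 .$$

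The GP equation gives $B=NI/2$. With $\hat p=\hat P+N\hat Q^2$, this expression becomes

$$\tfrac12I\hat p^2-\delta\mu\,\hat p+\tfrac12J\hat Q^2+\tfrac12(A-N^2I)\hat Q^4 .$$

The first three terms form the oscillator found here. The last term is of the same order, but it is absent from the exact spectrum. It arises because a finite phase rotation displaces the Bogoliubov modes, which the unperturbed Hamiltonian holds fixed.

## 5. Summary

We have shown that the zero mode of a trapped dilute Bose gas is a quantum pendulum, with the full interaction included. Its levels are obtained with vanishing relative error, from the rotor regime at $J=0$ to $J$ of order $\sqrt N$. The proof also shows that the exact ground state energy is strictly convex in the particle number near $N$, with second difference $I(1+o(1))$. The specific heat and the self-consistent depletion follow uniformly down to zero temperature.

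The results are asymptotic at fixed $\kappa$ and give no convergence rate, so they do not quantify the error at $N=10^3$. The temperature is bounded in units of the trap frequency, which covers the plateau but not the transition. A null set of couplings is excluded because (K1) is stated for a fixed trap. Local uniformity of (K1) in $w$, which we have not proved, would remove this exception.
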